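\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\def\RR{\mathbb{R}}
\def\bO{\bar{\Omega}}
\def\dO{\partial\Omega}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\d{\,\mathrm{d}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary proof of global well-posedness for Vlasov-Poisson-type systems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Cesbron and Iacobelli on global classical solutions of the Vlasov-Poisson and ionic Vlasov-Poisson systems in a convex $C^{2,1}$ domain, with specular reflection for the particles and a Dirichlet or Neumann condition for the potential. The velocities are bounded by a virial identity and a weighted H\"older inequality, with no decomposition of phase space and no compensated integrability. The local theory is proved in full, and uniform convexity is not needed.
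\end{abstract}

\section{Introduction}

This paper is concerned with two kinetic models for a plasma enclosed in a container $\Omega\subset\RR^3$. In both, one species of charged particles is described by a distribution function $f(t,x,v)$, with density $\rho=\int f\d v$, which is transported by its own electric field:
\begin{equation}\label{eq:Vlasov}
\pa_tf+v\cdot\na_xf+E\cdot\na_vf=0,\qquad E=-\na U,\qquad f|_{t=0}=f_0 .
\end{equation}
For electrons, the equation is closed by
\begin{equation}\label{eq:VP}
\Delta U=-\rho\quad\text{in }\Omega,
\end{equation}
which gives the Vlasov-Poisson system (VP). For ions surrounded by thermalised electrons, it is closed by
\begin{equation}\label{eq:VPME}
\Delta U=e^U-\rho-1\quad\text{in }\Omega,
\end{equation}
which gives the ionic system (VPME).

The container is a bounded convex domain $\Omega=\{\xi<0\}$, where $\xi$ is of class $C^{2,1}$, $\na^2\xi\ge0$ on $\bO$, and $\na\xi\ne0$ on $\dO=\{\xi=0\}$. The outward normal is $n=\na\xi/|\na\xi|$. Particles are reflected specularly:
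\begin{equation}\label{eq:SR}
f(t,x,v)=f(t,x,\cR_xv)\quad\text{for }x\in\dO,\qquad \cR_xv=v-2(v\cdot n)n .
\end{equation}
Any function with this symmetry will be called \emph{specular}. On $\dO$ the potential satisfies either the Dirichlet condition $U=0$ or the Neumann condition $\pa_nU=h(x)$.

In the whole space, global classical solutions of VP are due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sc}, and Lions and Perthame \cite{LP}. A wall can create singularities \cite{Guo95}, and the first global results with specular reflection concern the half-space \cite{Guo94,HV09}. Smooth convex domains were treated by Hwang and Vel\'azquez \cite{HV10} and by Hwang, Jung and Vel\'azquez \cite{HJV}. Cesbron and Iacobelli \cite{CI} reached uniformly convex $C^{2,1}$ domains. They also obtained the first result for VPME with a boundary, after the work of Griffin-Pickering and Iacobelli \cite{GI} on the torus. In these papers on bounded domains, the velocities are controlled by Pfaffelmoser's decomposition of phase space on short time intervals, and one has to follow the effect of the reflections on that decomposition.

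The shortest alternative that we know is due to Wu \cite[Theorem 1.4]{Wu}, and is stated for VP with the Dirichlet condition in $C^3$ domains. There the velocity bound follows quickly from the estimate $\rho\in L^2_{t,x}$. The difficulty is carried by a version with boundary traces of Serre's compensated integrability inequality \cite{Se}, a theory which rests on the Monge-Amp\`ere equation. Our argument uses instead an integration by parts in time along two trajectories. It covers both systems and both boundary conditions, and it takes no result from kinetic theory for granted.

\section{Main results}

Let $\gamma_+$, $\gamma_-$ and $\gamma_0$ be the subsets of $\dO\times\RR^3$ on which $v\cdot n$ is positive, negative and zero, and put $\Sigma=(\bO\times\RR^3)\setminus\gamma_0$. We fix $\mu\in(0,1)$, write $E_0$ for the field generated by $f_0$, and assume that
\begin{align}
&f_0\in C^{1,\mu}(\bO\times\RR^3),\qquad f_0\ge0,\qquad \textstyle\iint f_0\d x\d v=1,\label{H1}\\
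&\supp f_0\text{ is a compact subset of }\Sigma,\label{H2}\\
&f_0\text{ and }v\cdot\na_xf_0+E_0\cdot\na_vf_0\text{ are specular}.\label{H3}
\end{align}
In the Neumann case we take $h\in C^{1,\mu}(\dO)$ with $h<0$. A \emph{classical solution} is one for which $f$ is $C^1$ and $E$ is continuous, up to the boundary and up to $t=0$.

\begin{theorem}\label{thm:VP}
Assume \eqref{H1}--\eqref{H3}, and impose either the Dirichlet condition or the Neumann condition with $\int_{\dO}h=-1$. Then VP with specular reflection has a unique classical solution $(f,E)$ on $[0,\infty)$. With $\mu'=\mu/2$, and for every $T>0$, the function $f$ has compact support in $[0,T]\times\Sigma$ and
\begin{gather*}
f\in C^{1,\mu'}([0,T]\times\bO\times\RR^3),\\
E\in C^1([0,T];C^0(\bO))\cap L^\infty\big(0,T;C^{1,\mu}(\bO)\cap C^{2,\mu'}_{\rm loc}(\Omega)\big).
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:VPME}
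Assume \eqref{H1}--\eqref{H3}, and impose either the Dirichlet condition or the Neumann condition with $\int_{\dO}|h|<1+|\Omega|$. Then the conclusions of Theorem \ref{thm:VP} hold for VPME.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{CI}, without the uniform convexity required there (see \cite[Remark 3.3]{CI}). Our formulation makes four points explicit.
\begin{enumerate}[(a)]
\item In \cite{CI}, $f_0$ has compact support and is constant on a neighbourhood $\{\alpha\le\delta_0\}$ of $\gamma_0$, where $\alpha$ is a kinetic distance. Since $\gamma_0$ is unbounded, the constant is zero, and \eqref{H2} holds.
\item Condition \eqref{H3} is not displayed in \cite{CI}, but no solution in the class considered there exists without it. It is \eqref{eq:SR} and the time derivative of \eqref{eq:SR}, evaluated at $t=0$.
\item The sign $h<0$, that is $E\cdot n>0$, is the hypothesis under which $\alpha$ is introduced in \cite[Lemma 3.2]{CI}. It is therefore part of the flatness assumption. The regularity of $h$ is that of \cite[Section 4]{CI}.
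\item The $C^{2,\mu'}$ regularity of $E$ has to be understood in the interior. In the Dirichlet case $\dO$ is a regular level set of $U$, so regularity up to the boundary would force $\dO\in C^{3,\mu'}$. When $\dO\in C^{3,\mu}$ and $h\in C^{2,\mu}$, it does hold up to the boundary, by the global Schauder estimate.
\end{enumerate}
\end{remark}

The heart of the proof is the velocity bound of Section \ref{sec:bound}. To each particle we attach the number $a=1+|V_0|+\int_0^T|E(t,X_t)|\d t$, and we call $Q$ the supremum of $a$. The energy controls the mean of $a^{3/2}$. A virial identity controls the time integral of $|V-\hat V|^2|X-\hat X|^{-9/10}$ for any two particles; reflections enter it only through the total variation of the velocity. Since $a$ does not depend on time, the two estimates can be multiplied, and H\"older's inequality gives $Q\le CQ^{21/22}$.

The virial estimate is of Morawetz type. Its closest precedent is the passage lemma of Wang \cite[Section 2.2]{Wa}, which combines a logarithmic multiplier with the Cauchy-Schwarz inequality in $\RR^3$, and is used there together with compensated integrability. What we add is the weight $a^{3/2}$, with which the estimate closes by itself, and the treatment of the wall.

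The local theory is shortened by working with log-Lipschitz fields from the start. A solution is then given by Schauder's fixed point theorem, on a time interval that depends on the datum only through its supremum and its largest velocity. Its regularity is a qualitative matter, settled afterwards by the bootstrap of \cite{HV10,CI}, so no uniform estimate of derivatives is needed. For VPME we use the splitting of the potential from \cite{HI,GI}, and we control the non-linear part by the maximum principle.

Section \ref{sec:VL} contains the Velocity Lemma. Theorem \ref{thm:VP} is proved in Section \ref{sec:VP} and Theorem \ref{thm:VPME} in Section \ref{sec:VPME}.

\section{Velocity Lemma}\label{sec:VL}

Let $\omega(r)=r\log(e+1/r)$. This function is increasing, $\omega(r)\ge r$, $\omega(Cr)\le C\omega(r)$ for $C\ge1$, and $\int_0^1\d r/\omega(r)=\infty$.

\begin{defi}
A field $E$ on $[0,T]\times\bO$ is \emph{admissible} if $E\cdot n>0$ on $[0,T]\times\dO$ and, for some $L$,
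\[|E(t,x)-E(s,y)|\le L\,\omega(|t-s|+|x-y|).\]
\end{defi}

We extend such a field to $\RR\times\RR^3$, constantly in $t$ outside $[0,T]$, and in $x$ by a fixed higher-order reflection in boundary charts \cite[Lemma 6.37]{GT}. This linear operation preserves the modulus $\omega$ and the H\"older classes used below.

For $q=(t,z)\in\RR\times\RR^6$, let $\Phi_s(q)$ be the value at time $s$ of the solution of $\dot X=V$, $\dot V=E(s,X)$ which equals $z$ at time $t$. By Osgood's theorem \cite[Chapter 3]{BCD}, this \emph{free flow} is well defined, locally H\"older continuous in $(s,q)$, and stable under uniform perturbations of $E$. It preserves Lebesgue measure, as a limit of flows of smooth divergence-free fields. If $E$ and $\na_xE$ are $C^{0,\nu}$ in $(t,x)$, it is locally $C^{1,\nu}$ in $(s,q)$.

A \emph{trajectory} follows the free flow in $\Omega$, and its velocity is replaced by $\cR_XV$ when it reaches $\dO$. Its speed $|V|$ is continuous and varies at rate at most $|E|$. We measure the distance to the grazing set by
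\[\beta(x,v)=|\xi(x)|^{1/2}+|v\cdot\na\xi(x)|,\]
which is specular and vanishes exactly on $\gamma_0$. Lemmas of the following kind go back to Guo \cite{Guo94}. We prove ours by comparing consecutive impacts, as is done for billiards \cite{Ha}, so that $E$ is never differentiated.

\begin{lemma}[Velocity Lemma]\label{lem:VL}
Let $E$ be admissible. Through each $(t,z)\in[0,T]\times\Sigma$ passes a unique trajectory $Z(s;t,z)$, $0\le s\le T$. It stays in $\Sigma$ and has finitely many reflections. The trajectories issued from a compact subset of $\Sigma$ remain in a compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
Constants depend on $\Omega$, $T$, $E$ and a bound for the speed. Call \emph{arc} a free trajectory that stays in $\bO$ during a time interval $J\subset[0,T]$, and write $\beta(s)$ for the value of $\beta$ along it. On an arc, $b(s)=\xi(X_s)\le0$ satisfies $\beta=|b|^{1/2}+|b'|$ and
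\begin{equation}\label{eq:b}
b''=V\cdot\na^2\xi(X)V+E\cdot\na\xi(X).
\end{equation}
Thus $|b''|\le C$ and $|b''(s)-b''(s')|\le C\omega(|s-s'|)$. Moreover $b''\ge E\cdot\na\xi$, which is bounded below by a positive constant near $\dO$. Hence there are $\kappa,\eta>0$ such that $b''(s')\ge\kappa$ whenever $\beta(s)\le\eta$ and $|s'-s|\le\eta$.

\emph{Any arc.} We claim that
\begin{equation}\label{eq:arc}
|J|\le C\beta(s)\quad\text{and}\quad\beta(s')\le C\beta(s)\qquad\text{for all }s,s'\in J.
\end{equation}
The first bound is clear if $\beta(s)>\eta$. Otherwise take $s'\in J$ at distance $\sigma=\min(|J|/2,\eta)$ from $s$. By Taylor's formula,
\[0\ge b(s')\ge-\beta(s)^2-\beta(s)\sigma+\kappa\sigma^2/2,\]
so $|J|\le C\sigma\le C\beta(s)$. The second bound follows from the first, Taylor's formula and $|b''|\le C$. In particular, an arc that meets $\Sigma$ can only reach the wall transversally.

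\emph{An arc between two reflections.} Let $J=[s_0,s_1]$ have length $\tau$ and midpoint $\bar s$. Then $b$ vanishes at both ends, $\beta(s_0)=-b'(s_0)$ and $\beta(s_1)=b'(s_1)$. Rolle's theorem gives
\begin{equation}\label{eq:Rolle}
\beta(s_0)\le C\tau,
\end{equation}
and an integration by parts gives
\[|\beta(s_1)-\beta(s_0)|=\frac2\tau\Big|\int_J(s-\bar s)\big(b''(s)-b''(\bar s)\big)\d s\Big|\le C\tau\,\omega(\tau).\]
Since $\tau\le C\min(\beta(s_0),\beta(s_1))$ by \eqref{eq:arc}, we obtain $\big|\int_{\beta(s_0)}^{\beta(s_1)}\d r/\omega(r)\big|\le C\tau$.

\emph{Conclusion.} Consider a piece of trajectory between times $s$ and $s'$ with finitely many reflections. We sum the last inequality over its complete arcs, and use \eqref{eq:arc} and $\omega(r)\ge r$ on the two end arcs. This yields
\[\Big|\int_{\beta(s)}^{\beta(s')}\frac{\d r}{\omega(r)}\Big|\le C,\]
with $C$ independent of the number of reflections. So $\beta$ has a positive lower bound, which is uniform for starting points in a compact subset of $\Sigma$. By \eqref{eq:Rolle} the reflection times cannot accumulate, and the trajectory extends to $[0,T]$.
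\end{proof}

\section{The Vlasov-Poisson system}\label{sec:VP}

\subsection{Well-posedness of the linear problem}

For an admissible field and a specular datum $f_0$ we set
\begin{equation}\label{eq:rep}
f(t,z)=f_0\big(Z(0;t,z)\big)\quad\text{for }z\in\Sigma,\qquad f(t,z)=0\quad\text{for }z\in\gamma_0,
\end{equation}
and $j=\int vf\d v$. The two states $(x,v)$ and $(x,\cR_xv)$ of a reflection are identified when we speak of the flow $Z$.

\begin{prop}\label{prop:linear}
Let $E$ be admissible, and let $f_0$ be H\"older continuous, specular and compactly supported in $\Sigma$.
\begin{enumerate}[(i)]
\item The function $f$ is H\"older continuous, specular and compactly supported in $[0,T]\times\Sigma$. The flow $Z$ preserves Lebesgue measure, and
\begin{equation}\label{eq:cont}
\int_\Omega\big(\rho(t)-\rho(s)\big)\varphi=\int_s^t\!\!\int_\Omega j\cdot\na\varphi\qquad\text{for all }\varphi\in C^1(\bO).
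\end{equation}
\item If $E,\na_xE\in C^{0,\nu}([0,T]\times\bO)$, $f_0\in C^{1,\nu}$, and \eqref{H3} holds with $E_0=E(0)$, then $f$ is $C^{1,\nu}$ in $(t,x,v)$ and solves the Vlasov equation pointwise.
\item If admissible fields $E_k$ converge uniformly to $E$, then $f_k(t)\to f(t)$ almost everywhere, for each $t$.
\end{enumerate}
\end{prop}

\begin{proof}
The support property follows from Lemma \ref{lem:VL}, and $f$ is specular by construction.

\emph{Regularity.} Let $\cC$ stand for ``H\"older continuous with some exponent'' in case (i) and for $C^{1,\nu}$ in case (ii). The free flow and the map $\cR(t,x,v)=(t,x,\cR_xv)$ are locally of class $\cC$. Call a point of $\cO=[0,T]\times\Sigma$ \emph{regular} if, near it, $f$ is the restriction to $\cO$ of a function of class $\cC$ on an open subset of $\RR^7$. Regular points form an open subset of $\cO$. Since the support is compact, it suffices to show that all points are regular.

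Let $p\in[0,T]\times\gamma_\pm$. By transversality, the free trajectory through any $q\in\RR^7$ near $p$ crosses the wall at exactly one nearby point $\pi(q)\in\RR\times\gamma_\pm$. The map $\pi$ is of class $\cC$. In case (ii) this is the implicit function theorem. In case (i) it holds because $\xi(X_s)$ is H\"older continuous in $q$ and has an $s$-derivative bounded away from zero.

We start with $t=0$. Extend $f_0$ to $\RR^6$ in the class $\cC$ and put $F=f_0\circ\Phi_0$. Near an initial point that is interior or in $\gamma_+$, we have $f=F$. Near an initial point in $\gamma_-$, we have $f=g\circ\pi$, where $g$ is defined on $\RR\times\gamma_-$ by
\[g=F\quad\text{for }t\le0,\qquad g=F\circ\cR\quad\text{for }t\ge0.\]
At $t=0$ we have $F=f_0$ and, in case (ii), $\pa_tF=-v\cdot\na_xf_0-E_0\cdot\na_vf_0$. These functions are specular, so the two halves of $g$ join into a function of class $\cC$. Thus all initial points are regular.

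Next we follow a trajectory. Let $p'=(t',z')$ be a regular interior point, and $p$ a later point of the same arc, possibly its end in $\gamma_+$. For $q\in\cO$ near $p$ we have $f(q)=f(t',\Phi_{t'}(q))$, so $p$ is regular. Now let $p\in(0,T]\times\gamma_-$ with $\cR p$ regular. Near $p$ we have $f=f\circ\cR\circ\pi$, so $p$ is regular. By openness, so are the interior points that immediately follow a regular point of $[0,T)\times\gamma_-$. After finitely many reflections we reach any given point of $\cO$. In case (ii), $f$ is $C^1$ and constant along trajectories, so it solves the Vlasov equation.

\emph{Conservation laws.} In the interior, $f$ is locally transported by the measure-preserving free flow. It therefore solves the Vlasov equation in distributions, and $\pa_t\rho+\na\cdot j=0$. Both $\rho$ and $j$ are continuous up to the wall, where $j\cdot n=0$ by \eqref{eq:SR}. This gives \eqref{eq:cont}. Taking $\varphi=1$ we find $\int f_0(Z(0;t,z))\d z=\int f_0$ for every datum $f_0$ as in the statement, so $Z$ preserves Lebesgue measure.

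\emph{Stability.} For almost every $z$, both $z$ and $Z(0;t,z)$ are interior points, and the trajectory joining them has finitely many reflections, all transversal. The free flows of $E_k$ converge locally uniformly to that of $E$. Hence the times and states of these reflections converge one after the other, and $Z_k(0;t,z)\to Z(0;t,z)$.
\end{proof}

\subsection{The electric field}

Let $G$ be the Green function of $-\Delta$ for the homogeneous Dirichlet or Neumann condition. In the Neumann case, $-\Delta_xG=\delta_y-|\Omega|^{-1}$ and $G$ has mean zero. The function $G$ is symmetric and satisfies the classical bounds
\begin{equation}\label{eq:Green}
|G|\le\frac C{|x-y|},\qquad|\na_xG|\le\frac C{|x-y|^2},\qquad|\na^2_xG|+|\na_x\na_yG|\le\frac C{|x-y|^3}.
\end{equation}
For the first, see \cite{GW} and \cite[Section 4.2]{CK}. The others follow from the local Schauder estimates up to the boundary \cite[Chapter 6]{GT}, rescaled to $\Omega\cap B(x,|x-y|/2)$ and applied to $G(\cdot,y)$ and then, using symmetry, to $\na_yG(\cdot,y)$. We write $\cG g=\int_\Omega G(\cdot,y)g(y)\d y$.

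\begin{lemma}\label{lem:Green}
If $|g|\le M$, then $\|\cG g\|_{C^1}\le CM$ and
\[|\na\cG g(x)-\na\cG g(x')|\le CM\omega(|x-x'|).\]
If also $|\int g\varphi|\le Mr\|\na\varphi\|_{L^1}$ for all $\varphi\in C^1(\bO)$, then $\|\cG g\|_{C^1}\le CM\omega(r)$.
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{eq:Green}. For the second, put $r=|x-x'|$. The region $|y-x|\le2r$ contributes $CMr$. On the rest, the mean value theorem gives $CMr\int_{\Omega\setminus B(x,2r)}|x-y|^{-3}\d y\le CM\omega(r)$. For the third, split $G(x,\cdot)$ and $\na_xG(x,\cdot)$ with a smooth cut-off at distance $r$ from $x$. The near part contributes $CMr$. The far part is a test function $\varphi$ with $\|\na\varphi\|_{L^1}\le C\log(e+1/r)$.
\end{proof}

Put $U_h=0$ in the Dirichlet case. In the Neumann case, let $U_h\in C^{2,\mu}(\bO)$ be the solution with mean zero of $\Delta U_h=|\Omega|^{-1}\int_{\dO}h$, $\pa_nU_h=h$ \cite{Na}. For bounded $\rho$ of integral one, the solution of \eqref{eq:VP} is $U=\cG\rho+U_h$, up to a constant in the Neumann case. We denote its field by $E[\rho]$. The next proposition lists everything that we shall use about the Poisson equation.

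\begin{prop}\label{prop:field}
Let $\rho,\tilde\rho$ have integral one, with $|\rho|,|\tilde\rho|\le M$, and let $E=E[\rho]$.
\begin{enumerate}[\rm(P1)]
\item $|E(x)|\le C+C\int_\Omega|\rho(y)|\,|x-y|^{-2}\d y$, where $C$ depends on $\rho$ only through a bound for $\|\rho\|_{L^{5/3}}$.
\item $|E(x)-E(x')|\le C_M\,\omega(|x-x'|)$ and $\|E-E[\tilde\rho]\|_{L^\infty}\le C_M\|\cG(\rho-\tilde\rho)\|_{C^1}$.
\item If $\rho\ge0$, then $E\cdot n>0$ on $\dO$.
\item For $0<\theta\le\mu$, the map $\rho\mapsto E$ sends bounded sets of $C^{0,\theta}(\bO)$ to bounded sets of $C^{1,\theta}(\bO)$, and bounded sets of $C^{1,\theta}(\bO)$ to bounded sets of $C^{2,\theta}_{\rm loc}(\Omega)$.
\item If $\rho\in C^1([0,T];C^0(\bO))$, then $U\in C^1([0,T];C^1(\bO))$ and $\int U\pa_t\rho=\frac{\d}{\d t}\cP[\rho]$ for a functional $\cP\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
(P1) and (P2) follow from \eqref{eq:Green} and Lemma \ref{lem:Green}. (P3) is the assumption $h<0$ in the Neumann case, and Hopf's lemma in the Dirichlet case. (P4) consists of the global and interior Schauder estimates \cite{GT,Na}. In (P5) we have $\pa_tU=\cG\pa_t\rho$, and Green's formula gives the identity with $\cP=\frac12\int|\na U|^2$.
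\end{proof}

\subsection{Local solutions and their regularity}

A \emph{Lagrangian solution} on $[0,T]$ is a pair $(f,E)$ such that $E$ is admissible, $f$ is given by \eqref{eq:rep}, and $E(t)=E[\rho(t)]$ for each $t$. Lagrangian solutions on adjacent intervals can be concatenated.

\begin{prop}\label{prop:local}
Let $f_0\ge0$ be H\"older continuous, specular, of mass one, and compactly supported in $\Sigma\cap\{|v|\le K\}$. There is a Lagrangian solution on $[0,\tau]$, where $\tau>0$ depends only on $\Omega$, $h$, $K$ and a bound for $\|f_0\|_{L^\infty}$.
\end{prop}

\begin{proof}
Let $M=\|f_0\|_{L^\infty}|B_{K+1}|$. Let $\cK$ be the set of maps $\rho:[0,\tau]\to L^\infty(\Omega)$ such that $0\le\rho\le M$, $\int\rho(t)=1$ and
\[\Big|\int\big(\rho(t)-\rho(s)\big)\varphi\Big|\le M(K+1)|t-s|\,\|\na\varphi\|_{L^1}\qquad\text{for all }\varphi\in C^1(\bO).\]
This set is convex and contains the initial density. It is compact in $C([0,\tau];H^1(\Omega)')$ by the theorems of Rellich and Ascoli.

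For $\rho\in\cK$, the field $E[\rho]$ is admissible by Lemma \ref{lem:Green}, (P2) and (P3). By (P1) it is bounded by a constant $C_M$, and we take $\tau=1/C_M$. The function $f$ given by \eqref{eq:rep} then vanishes for $|v|>K+1$. Its density $\mathcal T\rho$ is at most $M$, and $|j|\le M(K+1)$. By \eqref{eq:cont}, $\mathcal T\rho\in\cK$.

If $\rho_k\to\rho$ in $\cK$, then $\rho_k(t)\to\rho(t)$ weakly-$*$ in $L^\infty$. So $\cG(\rho_k-\rho)$ and its gradient tend to zero pointwise, and uniformly in $(t,x)$ by the equicontinuity in Lemma \ref{lem:Green}. By (P2) the fields converge uniformly. Proposition \ref{prop:linear}(iii) gives $\mathcal T\rho_k(t)\to\mathcal T\rho(t)$ in $L^1$ for each $t$, and so $\mathcal T\rho_k\to\mathcal T\rho$ in the compact set $\cK$. By Schauder's theorem, $\mathcal T$ has a fixed point.
\end{proof}

\begin{prop}\label{prop:reg}
Under \eqref{H1}--\eqref{H3}, a Lagrangian solution on $[0,T]$ is classical and has the regularity stated in Theorem \ref{thm:VP}.
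\end{prop}

\begin{proof}
By Proposition \ref{prop:linear}(i), $\rho\in C^{0,\theta}([0,T]\times\bO)$ for some $\theta\in(0,\mu]$. By (P4), $E(t)$ is bounded in $C^{1,\theta}(\bO)$. Interpolation with the modulus of $E$ in time gives
\[\|\na E(t)-\na E(s)\|_{L^\infty}\le C\omega(|t-s|)^{\theta/(1+\theta)}\le C|t-s|^{\theta/2}.\]
Proposition \ref{prop:linear}(ii) now shows that $f\in C^{1,\theta/2}$. In particular $\rho$ is $C^1$, and the same argument with $\theta=\mu$ gives $f\in C^{1,\mu/2}$. The regularity of $E$ follows from (P4) and (P5).
\end{proof}

\subsection{Global bound on the velocities}\label{sec:bound}

\begin{prop}\label{prop:bound}
Assume \eqref{H1}--\eqref{H3} and let $T>0$. There is $K$, depending only on $T$, $\Omega$, $h$ and $f_0$, such that every Lagrangian solution on an interval $[0,T']\subset[0,T]$ vanishes for $|v|>K$.
\end{prop}

\begin{proof}
Constants depend only on $T$, $\Omega$, $h$ and $f_0$, and time integrals are over $[0,T']$. We label the trajectories $(X_t,V_t)$ by their initial state $z\in\supp f_0$, and put $\mathrm{d}\lambda=f_0(z)\d z$. The image of this probability measure at time $t$ is $f(t)\d x\d v$. Define
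\[a(z)=1+|V_0|+\int|E(t,X_t)|\d t,\qquad Q=\sup_{\supp f_0}a<\infty .\]
Then $|V_t|\le a(z)\le Q$ at all times, and it suffices to bound $Q$.

\medskip\noindent\emph{Step 1: the weight.} The solution is classical by Proposition \ref{prop:reg}. By \eqref{eq:SR} and (P5),
\[\frac{\d}{\d t}\iint\frac{|v|^2}2f=\int E\cdot j=-\int U\pa_t\rho=-\frac{\d}{\d t}\cP,\]
so the kinetic energy is bounded. Optimising $\rho\le CR^3+R^{-2}\int|v|^2f\d v$ in $R$ gives $\|\rho(t)\|_{L^{5/3}}\le C$. By (P1) and the Hardy-Littlewood-Sobolev inequality, $\|E(t)\|_{L^{15/4}}\le C$. Therefore
\begin{equation}\label{eq:weight}
\int a^{3/2}\d\lambda\le C+C\int\!\!\int_\Omega\rho|E|^{3/2}\d x\d t\le C+C\int\|\rho\|_{L^{5/3}}\|E\|_{L^{15/4}}^{3/2}\d t\le C .
\end{equation}

\noindent\emph{Step 2: the variation of the velocity.} At each reflection, $b'=V\cdot\na\xi(X)$ drops by $|\na\xi|\,|V^+-V^-|$. Between reflections, \eqref{eq:b} gives $|b''|\le C(Q^2+|E|)$. Since $|b'|\le CQ$, the sum of the drops is at most $CQ^2$. Hence the total variation of the velocity satisfies
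\begin{equation}\label{eq:var}
\operatorname{Var}V=\int|E(t,X_t)|\d t+\sum|V^+-V^-|\le CQ^2 .
\end{equation}

\noindent\emph{Step 3: the virial identity.} Fix a trajectory $(\hat X,\hat V)$ issued from $\supp f_0$. For any other one, put $Y=X-\hat X$ and $W=V-\hat V=\dot Y$. For $0<\eps\le1$, the function $\psi(y)=(\eps+|y|^2)^{11/20}$ satisfies $|\na\psi(Y)|\le C$ and
\[\na^2\psi(y)\ge\tfrac{11}{100}(\eps+|y|^2)^{-9/20}\,\mathrm{Id}.\]
As $Y$ is Lipschitz and $W$ has bounded variation, we may integrate by parts and use \eqref{eq:var}:
\[\int W\cdot\na^2\psi(Y)W\d t=\big[\na\psi(Y)\cdot W\big]_0^{T'}-\int\na\psi(Y)\cdot\mathrm{d}W\le CQ^2 .\]
We multiply by $a^{3/2}$, integrate against $\lambda$ using \eqref{eq:weight}, and let $\eps\to0$. This gives
\begin{equation}\label{eq:virial}
\int I(t)\d t\le CQ^2,\qquad\text{where}\quad I(t)=\int\frac{a^{3/2}|W_t|^2}{|Y_t|^{9/10}}\d\lambda .
\end{equation}

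\noindent\emph{Step 4: H\"older's inequality.} At each time, $Y$ and $W$ are non-zero $\lambda$-almost everywhere, and
\[\frac1{|Y|^2}=\Big(\frac{a^{3/2}|W|^2}{|Y|^{9/10}}\Big)^{5/11}\Big(\frac1{a^{5/4}|W|^{5/3}|Y|^{35/12}}\Big)^{6/11}.\]
Since $a\ge|V_t|$ and $f$ is bounded, the integral of the last bracket against $\lambda$ is at most
\[C\int_\Omega\frac{\d x}{|x-\hat X_t|^{35/12}}\int_{|v|\le Q}\frac{\d v}{|v|^{5/4}|v-\hat V_t|^{5/3}}\le CQ^{1/12}.\]
Here we used $\frac54+\frac53=\frac{35}{12}<3$ and bounded the last integrand by $|v|^{-35/12}+|v-\hat V_t|^{-35/12}$. By (P1) and H\"older's inequality,
\[|E(t,\hat X_t)|\le C+C\int|Y_t|^{-2}\d\lambda\le C+CQ^{1/22}I(t)^{5/11}.\]
Integrating in time and using \eqref{eq:virial}, we find $\int|E(t,\hat X_t)|\d t\le CQ^{1/22}Q^{10/11}$. The trajectory $(\hat X,\hat V)$ was arbitrary, so $Q\le CQ^{21/22}$, and $Q$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VP}}

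\paragraph{Existence.} Fix $T$ and take $K$ from Proposition \ref{prop:bound}. At the final time of a Lagrangian solution on $[0,T']\subset[0,T]$, the function $f(T')$ satisfies the hypotheses of Proposition \ref{prop:local} with this $K$, and it is bounded by $\|f_0\|_{L^\infty}$. So the solution can be prolonged by a fixed time $\tau$, and finitely many steps reach $T$. Its regularity is given by Proposition \ref{prop:reg}.

\paragraph{Uniqueness.} Let $(\tilde f,\tilde E)$ be another classical solution on $[0,T]$, and let $L=\|\tilde E\|_{L^\infty}$. For $R>0$, the specular weight
\[\chi=(|v|-K-Lt)_+\,(R-Lt-|v|)_+\]
satisfies $(\pa_t+\tilde E\cdot\na_v)\chi\le0$. Thus $\iint\chi\tilde f^2$ is non-increasing, and it vanishes at $t=0$. As $R$ is arbitrary, $\tilde f=0$ for $|v|>K+LT$. In particular $\tilde f$ has mass one, and $\tilde\rho$ and $\na_v\tilde f$ are bounded.

The difference $g=\tilde f-f$ is specular and solves
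\[(\pa_t+v\cdot\na_x+E\cdot\na_v)g=(E-\tilde E)\cdot\na_v\tilde f.\]
We integrate along the trajectories of $E$, and use (P2) and Lemma \ref{lem:Green}:
\[\|g(t)\|_{L^\infty}\le C\int_0^t\|\rho-\tilde\rho\|_{L^\infty}\d s\le C\int_0^t\|g(s)\|_{L^\infty}\d s .\]
By Gr\"onwall's lemma, $g=0$. The solutions built for different values of $T$ therefore agree, and they define a solution on $[0,\infty)$. \qed

\section{The ionic Vlasov-Poisson system}\label{sec:VPME}

The Poisson equation entered the proof of Theorem \ref{thm:VP} only through Proposition \ref{prop:field}. It remains to establish that proposition for \eqref{eq:VPME}.

\subsection{The non-linear Poisson equation}

Put $m=1$ in the Dirichlet case and $m=1+|\Omega|^{-1}(1+\int_{\dO}h)$ in the Neumann case. The hypothesis on $\int|h|$ in Theorem \ref{thm:VPME} says exactly that $m>0$. For bounded $\rho$ of integral one, $\bar U=\cG\rho+U_h$ satisfies $\Delta\bar U=m-1-\rho$ and the boundary condition. So $U=\bar U+\hat U$ solves \eqref{eq:VPME} with that boundary condition if and only if
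\begin{equation}\label{eq:hat}
\Delta\hat U=e^{\bar U+\hat U}-m,\qquad\text{with $\hat U=0$ or $\pa_n\hat U=0$ on }\dO .
\end{equation}

\begin{lemma}\label{lem:hat}
For any $\bar U\in C^1(\bO)$, problem \eqref{eq:hat} has a unique bounded $H^1$ solution. It belongs to $C^{2,\mu}(\bO)$, is a $C^1$ function of $\bar U$ in these spaces, and satisfies
\[\|\hat U-\log m\|_{L^\infty}\le\|\bar U\|_{L^\infty},\qquad\|\hat U_1-\hat U_2\|_{L^\infty}\le\|\bar U_1-\bar U_2\|_{L^\infty}.\]
\end{lemma}

\begin{proof}
Let $k=\|\bar U\|_{L^\infty}$, $w_\pm=\log m\pm k$ and $\Lambda=me^{2k}$. On $[w_-,w_+]$, the function $N(w)=\Lambda w-e^{\bar U+w}+m$ has derivative in $[0,\Lambda-me^{-2k}]$ and takes values in $[\Lambda w_-,\Lambda w_+]$. Note that $w_-\le0\le w_+$ in the Dirichlet case. By the maximum principle, $w\mapsto(\Lambda-\Delta)^{-1}N(w)$, with the homogeneous boundary condition, is a contraction of $C^0(\bO;[w_-,w_+])$. Its fixed point solves \eqref{eq:hat} and satisfies the first bound. It is $C^1$ by Lemma \ref{lem:Green}, hence $C^{2,\mu}$ by Schauder theory.

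Given two solutions, put $\delta=\|\bar U_1-\bar U_2\|_{L^\infty}$ and test the difference of the equations with $u=(\hat U_1-\hat U_2-\delta)_+$:
\[\int|\na u|^2+\int\big(e^{\bar U_1+\hat U_1}-e^{\bar U_2+\hat U_2}\big)u=0 .\]
The bracket is positive where $u>0$, so $u=0$. By symmetry this proves the second bound, and uniqueness. Finally, $\Delta-e^{\bar U+\hat U}$ with the homogeneous boundary condition is an isomorphism from $C^{2,\mu}$ onto $C^{0,\mu}$. The implicit function theorem gives the $C^1$ dependence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VPME}}

We check (P1)--(P5) for the field
\[E[\rho]=-\na\cG\rho-\na U_h-\na\cG(m-e^U).\]
Since $|x|^{-1}\in L^{5/2}_{\rm loc}$, the bounds \eqref{eq:Green} and Lemma \ref{lem:hat} give
\[\|U\|_{L^\infty}\le|\log m|+2\|\bar U\|_{L^\infty}\le C\big(1+\|\rho\|_{L^{5/3}}\big).\]
Thus the additional source $m-e^U$ is bounded in terms of $\|\rho\|_{L^{5/3}}$. With Lemma \ref{lem:Green}, this proves (P1) and the first half of (P2). The second half follows in the same way from
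\[\|e^U-e^{\tilde U}\|_{L^\infty}\le C_M\|\cG(\rho-\tilde\rho)\|_{L^\infty},\]
which is a consequence of the second bound of Lemma \ref{lem:hat}.

For (P3), the Neumann case is again $h<0$. In the Dirichlet case, $-\Delta U+cU=\rho\ge0$ with $c=\int_0^1e^{sU}\d s$ positive and bounded, and the maximum principle and Hopf's lemma apply. Property (P4) follows from the Schauder estimates, as $e^U$ is bounded first in $C^1(\bO)$ and then in $C^{1,\theta}(\bO)$. In (P5), the time regularity comes from Lemma \ref{lem:hat}. Testing $\pa_t\rho=-\Delta\pa_tU+e^U\pa_tU$ with $U$ gives the identity, with
\[\cP=\int_\Omega\Big(\frac12|\na U|^2+(U-1)e^U+1\Big)\d x\ge0 .\]
Propositions \ref{prop:local}, \ref{prop:reg} and \ref{prop:bound} and the proof of Theorem \ref{thm:VP} now apply without change. \qed

\end{document}
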